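\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ind}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Weighted Equitability from One Symmetric Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the weighted equitability theorem of B\'erczi, Liu, Reis, and Tarnawski: if a matroid with nonnegative weights is a disjoint union of $k$ bases, then the bases can be chosen so that no two differ in weight by more than the weight of a heaviest element. Both original proofs rest on an exchange theorem of Akrami, Liu, Raj, and V\'egh, which was proved by a structural analysis of exchange graphs. We replace that analysis by a single application of the classical symmetric exchange property, made at a fractional point closest to the center of the cube. A perturbation of the weights completes the proof. We also simplify the strongly polynomial-time algorithm and keep its EF1 guarantee.
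\end{abstract}

\section{Introduction}
\label{sec:intro}

How evenly can a partition of a matroid into bases divide a given weight function? For weights in $\{0,1\}$, the equitability conjecture of Fekete and Szab\'o~\cite{FS} predicted that a difference of at most one can always be achieved. It was proved by Akrami, Liu, Raj, and V\'egh~\cite{ALRV}. B\'erczi, Liu, Reis, and Tarnawski~\cite{BLRT} then settled the question for all nonnegative weights.

\begin{theorem}[Weighted matroid equitability~\cite{BLRT}]\label{thm:weighted}
Suppose that the ground set $E$ of a matroid $M$ is a disjoint union of $k$ bases. For every $w\in\R_{\ge0}^E$, there is a partition $E=B_1\sqcup\cdots\sqcup B_k$ into bases such that
\begin{equation}\label{eq:equitable}
  |w(B_i)-w(B_j)|\le\max_{e\in E}w_e\qquad\forall i,j\in[k].
\end{equation}
In particular,
\begin{equation}\label{eq:average}
  \left|w(B_i)-\frac{w(E)}{k}\right|\le\left(1-\frac1k\right)\max_{e\in E}w_e\qquad\forall i\in[k].
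\end{equation}
\end{theorem}

The two proofs in~\cite{BLRT} each have two layers. The first, which they import, is the exchange theorem of~\cite{ALRV}, stated as Theorem~\ref{thm:exchange} below. Its proof builds the exchange digraph of two bases and selects an unbalanced strongly connected component of an induced subgraph. It then shows that some outside element has arcs both to and from this component, extracts a chordless cycle, and converts the cycle into an exchange. The second layer handles the weights. It uses either linear programming duality and complementary slackness, or a continuous truncation process with breakpoints and a potential function.

We give a simpler proof that includes both layers. The main observation is that the exchange theorem is ordinary symmetric exchange, applied at the right fractional point. Split the ground set fractionally into two bases $x$ and $\ind-x$, freeze the coordinates outside a set $S$, and bring $x$ as close to $\frac12\ind$ as possible. A symmetric exchange between $x$ and $\ind-x$ brings $x$ closer still. So if one of the two exchanged elements is in $S$, then the other is frozen, and it is the element that the exchange theorem asks for.

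For the second layer we consider a worst-case weight vector in $[0,1]^E$. If it violated the theorem, then slightly scaling up its entries below $1$ would make it worse. Optimizing over the weights and exchanging on the elements of weight $1$ are ideas from~\cite{BLRT}; the perturbation replaces their analysis of the dual program.

The proof uses only two textbook facts about base polytopes. We prove these as well, so that Theorem~\ref{thm:weighted} is derived from the submodularity of the rank function.

\subsection{Further related work}

\paragraph{Sequences of exchanges.}
Gabow's conjecture~\cite{Gabow} asserts that two disjoint bases can be swapped by a sequence of symmetric exchanges that moves every element once. It would imply Theorem~\ref{thm:weighted}. Oki and Schwarcz~\cite{OS} proved that some swapping sequence exists when the matroid is representable in characteristic zero. They deduced weighted equitability for that class, independently of~\cite{BLRT}.

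\paragraph{Polyhedral methods.}
Deriving exchange properties from matroid intersection goes back to Woodall~\cite{Woodall}, and weighted matroid intersection serves the same purpose in~\cite{OS}. Chekuri, Rohwedder, Singer, Vondr\'ak, and Zenklusen~\cite[Section~4.1]{CRSVZ} obtain feasible exchanges by decomposing a fractional point into common bases, as we do in the last step of the proof of Theorem~\ref{thm:exchange}. Testing a minimum-norm point against two-element exchanges is familiar from the work of Fujishige~\cite{Fujishige} on a single base polytope. To our knowledge, these tools have not previously been used to prove the exchange theorem of~\cite{ALRV}.

\subsection{Notation and preliminaries}
\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$, $x(X)=\sum_{e\in X}x_e$, and $X+e=X\cup\{e\}$. The characteristic vector of $X$ is $\ind_X$, with $\ind_e=\ind_{\{e\}}$ and $\ind=\ind_E$.

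Let $M$ be a matroid on a finite nonempty set $E$, with rank function $r$. Its \emph{base polytope} is
\[
  P(M)\coloneqq\{x\in\R^E\colon x(X)\le r(X)\ \ \forall X\subseteq E,\quad x(E)=r(E)\}.
\]
The constraints for $\{e\}$, $E\setminus\{e\}$ and $E$ give $0\le x_e\le1$, so the integer points of $P(M)$ are the characteristic vectors of the bases. For $x\in P(M)$, a set $X$ is \emph{$x$-tight} if $x(X)=r(X)$. The sets $\emptyset$ and $E$ are $x$-tight, and by submodularity so are unions and intersections of $x$-tight sets.

The first fact we need is the symmetric exchange property of Brualdi~\cite{Brualdi}, in its standard form for fractional bases; see~\cite[Chapter~4]{Murota}.

\begin{lemma}[Symmetric exchange]\label{lem:symmetric}
Let $x,y\in P(M)$ and $a\in E$ with $x_a>y_a$. Then there is $t\in E$ with $x_t<y_t$ such that $x+\eps(\ind_t-\ind_a)$ and $y-\eps(\ind_t-\ind_a)$ lie in $P(M)$ for all sufficiently small $\eps>0$.
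\end{lemma}

\begin{proof}
Let $U$ be the largest $x$-tight set avoiding $a$, and let $V$ be the smallest $y$-tight set containing $a$. Then
\[
  x(U)+y(V)=r(U)+r(V)\ge r(U\cup V)+r(U\cap V)\ge x(U\cup V)+y(U\cap V),
\]
that is, $y(V\setminus U)\ge x(V\setminus U)$. As $a\in V\setminus U$ and $x_a>y_a$, some $t\in V\setminus U$ has $x_t<y_t$. No $x$-tight set contains $t$ without $a$, and no $y$-tight set contains $a$ without $t$. Hence both moves are feasible.
\end{proof}

As in~\cite{BLRT}, we call $B\subseteq E$ a \emph{block} if $B$ and $E\setminus B$ are bases, and we call $M$ a \emph{block matroid} if it has a block. The second fact is the integrality of the matroid intersection polytope~\cite{Edmonds}, for $M$ and its dual. Appendix~\ref{sec:edmonds} recalls its short proof.

\begin{lemma}[Edmonds]\label{lem:edmonds}
The polytope $Q\coloneqq\{x\in P(M)\colon \ind-x\in P(M)\}$ is the convex hull of the characteristic vectors of the blocks.
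\end{lemma}

\paragraph{Organization.}
Theorem~\ref{thm:weighted} is proved in Section~\ref{sec:weighted}. Section~\ref{sec:algorithm} and Appendix~\ref{sec:gap} are not needed for it. They recover the refinements obtained in~\cite{BLRT}: the algorithm, its EF1 guarantee, and the bound on gaps between block weights.

\section{Weighted equitability}
\label{sec:weighted}

The essential case is that of two bases.

\begin{theorem}\label{thm:two}
For every block matroid on $E$ and every $w\in[0,1]^E$, some block $B$ satisfies $|w(B)-w(E\setminus B)|\le1$.
\end{theorem}

We first give the new proof of the exchange theorem~\cite[Theorem~1.4]{ALRV}, which we phrase in terms of blocks.

\begin{theorem}[Akrami, Liu, Raj, V\'egh]\label{thm:exchange}
Let $B$ be a block and let $S\subseteq E$ satisfy $|B\cap S|>|S|/2$. Then there are an element $t\in E\setminus(B\cup S)$ and a block $B'$ such that $B'\setminus S=(B\setminus S)+t$.
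\end{theorem}

\begin{proof}
Among the points of $Q$ that agree with $\ind_B$ outside $S$, let $x$ be closest to $\frac12\ind$ in Euclidean distance. Since $x(E)=|B|$, we have $x(S)=|B\cap S|>|S|/2$, so $x_a>\frac12$ for some $a\in S$. Lemma~\ref{lem:symmetric}, applied to $x$ and $\ind-x$, gives an element $t$ with $x_t<\frac12$ such that
\[
  x'\coloneqq x+\eps(\ind_t-\ind_a)\in Q
\]
for small $\eps>0$. The point $x'$ is closer to $\frac12\ind$ than $x$ is, so $t\notin S$. Then $x_t<\frac12$ means that $t\notin B$.

By Lemma~\ref{lem:edmonds}, $x'$ is a convex combination of blocks with positive coefficients. Outside $S+t$ it equals the $0/1$ vector $\ind_B$, so all these blocks agree with $B$ there. Since $x'_t>0$, one of them contains $t$, and we take it as $B'$.
\end{proof}

As $|B'|=|B|$, the block $B'$ has one element of $S$ fewer than $B$. Hence
\begin{equation}\label{eq:transfer}
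  u(B')=u(B)-(c-u_t)\qquad\text{whenever $u\in\R^E$ has the constant value $c$ on $S$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Put $d_u(B)\coloneqq u(B)-u(E\setminus B)$, and let $g(u)$ be the minimum of $|d_u(B)|$ over all blocks $B$. Choose $u\in[0,1]^E$ maximizing the continuous function $g$, and suppose that $\gamma\coloneqq g(u)>1$. Let $S\coloneqq\{e\in E\colon u_e=1\}$.

Every block $B$ with $d_u(B)=\gamma$ has $|B\cap S|\le|S|/2$. Otherwise, Theorem~\ref{thm:exchange} and \eqref{eq:transfer} would give a block $B'$ with
\[
  d_u(B')=\gamma-2(1-u_t)\in[\gamma-2,\gamma)\subseteq(-\gamma,\gamma),
\]
contrary to the definition of $\gamma$. So for each such $B$, the elements outside $S$ contribute at least $\gamma$ to $d_u(B)$.

Now multiply the weights outside $S$ by $1+\eps$. This raises $|d_u|$ above $\gamma$ on all these blocks and on their complements. If $\eps>0$ is small, then $|d_u|$ remains above $\gamma$ on every other block, and the weights remain in $[0,1]$. Thus $g$ has increased, a contradiction.
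\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
We may assume that $w\ne0$, and scale so that $\max_e w_e=1$. Choose a partition into $k$ bases minimizing $\sum_i w(B_i)^2$. If $|w(B_i)-w(B_j)|>1$, apply Theorem~\ref{thm:two} to the restriction of $M$ to $B_i\cup B_j$. It splits this set into two bases of $M$ whose weights have the same sum as before and a smaller difference. This lowers the sum of squares, which is impossible. Hence \eqref{eq:equitable} holds. Inequality \eqref{eq:average} follows from $w(B_i)-w(E)/k=\frac1k\sum_{j\ne i}(w(B_i)-w(B_j))$.
\end{proof}

Integrality holds for the common bases of any two matroids, but equitability does not, as the two perfect matchings of a long even cycle show~\cite{BLRT}. The proof above isolates what is special about a matroid and its dual. The points $x$ and $\ind-x$ lie in the same base polytope, so from every point of $Q$ other than the center, one can move toward the center by changing only two coordinates.

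\section{Strongly polynomial-time algorithm}
\label{sec:algorithm}

The algorithm of~\cite{BLRT} works with the truncated weights $w^\tau_e\coloneqq\min\{w_e,\tau\}$. It raises $\tau$ continuously and repairs the partition at computed breakpoints. We keep the truncation, but show that $\tau$ may jump from one element weight to the next, with greedy rebalancing after each jump. The matroid is given by an independence oracle.

\begin{theorem}[B\'erczi, Liu, Reis, Tarnawski]\label{thm:algorithm}
In the setting of Theorem~\ref{thm:weighted} with rational weights, one can find in strongly polynomial time a partition into $k$ bases such that
\begin{equation}\label{eq:ef1}
  w(B_j)-\max_{e\in B_j}w_e\le\min_{i\in[k]}w(B_i)\qquad\forall j\in[k].
\end{equation}
\end{theorem}

Condition \eqref{eq:ef1} implies \eqref{eq:equitable}. It says that the partition is envy-free up to one good (EF1) for $k$ agents with the common additive valuation $w$.

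\begin{proof}
Start with any partition into bases, found by the matroid partition algorithm~\cite[Chapter~42]{Schrijver}. If $\tau$ is the smallest element weight, then $w^\tau$ is constant and \eqref{eq:ef1} holds for $w^\tau$.

Let $\sigma<\tau$ be consecutive element weights, and suppose that \eqref{eq:ef1} holds for $w^\sigma$. Put $S\coloneqq\{e\colon w_e\ge\tau\}$, so that $w^\tau=w^\sigma+(\tau-\sigma)\ind_S$. We show that the following \emph{phase} establishes \eqref{eq:ef1} for $w^\tau$.
\begin{quote}
While a $w^\tau$-heaviest basis $B_i$ and a $w^\tau$-lightest basis $B_j$ differ by more than $\tau$, apply Theorem~\ref{thm:exchange} in the restriction to $B_i\cup B_j$, with the block $B_i$ and the set $S\cap(B_i\cup B_j)$. Replace $B_i$ by the new block and $B_j$ by its complement.
\end{quote}
We say that $B_i$ \emph{gives} and $B_j$ \emph{receives}. By \eqref{eq:transfer}, the $w^\tau$-weight transferred is $\tau-w_t\in(0,\tau]$, and the $w^\sigma$-weight transferred is $\sigma-w_t\ge0$. So the largest $w^\tau$-weight of a basis never rises, and the smallest never falls. A basis that has given stays within $\tau$ of the largest, and one that has received stays within $\tau$ of the smallest. Therefore no basis is selected in both roles during a phase.

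It follows that whenever a pair $B_i,B_j$ is selected, the inequality $w^\sigma(B_i)-w^\sigma(B_j)\le\sigma$ from the start of the phase still holds. Subtracting it from $w^\tau(B_i)-w^\tau(B_j)>\tau$ gives
\[
  |B_i\cap S|-|B_j\cap S|>1.
\]
Thus Theorem~\ref{thm:exchange} does apply, and both bases meet $S$ afterwards. Each exchange lowers $|B_i\cap S|$ for a basis that never receives, so the phase ends after at most $|S|$ exchanges.

At the end of the phase, a basis that meets $S$ satisfies \eqref{eq:ef1} for $w^\tau$ by the stopping rule. A basis that avoids $S$ was never changed, and $w^\tau=w^\sigma$ on it. For this basis the left-hand side of \eqref{eq:ef1} is as it was for $w^\sigma$, and the right-hand side has not decreased.

After the last phase we have $w^\tau=w$, and at most $|E|^2$ exchanges have been made. To find an exchange, try each $t\in B_j\setminus S$ and compute a block of the restriction of maximum value, where the elements of $(B_i\setminus S)+t$ have value $1$, those of $S$ have value $0$, and all others have value $-1$. This is a weighted matroid intersection problem, which is solvable in strongly polynomial time~\cite[Chapter~41]{Schrijver}.
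\end{proof}

\section{Conclusion}

The proof of Theorem~\ref{thm:exchange} controls the new block outside $S$ and says nothing about which elements of $S$ move. This suffices for one weight function that is constant on $S$. Can a different choice of the extremal point give enough control to balance several sets or weight functions at once, as asked in~\cite{ALRV,BLRT}?

\appendix

\section{Proof of Lemma~\ref{lem:edmonds}}
\label{sec:edmonds}

The following argument is standard.

\begin{proof}
The integer points of $Q$ are the characteristic vectors of the blocks, so it suffices to show that every vertex $x$ of $Q$ is integral. Put two elements in the same \emph{$x$-class} if they lie in the same $x$-tight sets. The class of $a$ is $V\setminus U$, where $V$ is the smallest $x$-tight set containing $a$ and $U$ is the largest one avoiding $a$. Its $x$-sum is the integer $r(V)-r(U\cap V)$, so no class contains exactly one element with a fractional coordinate. The same holds for the classes of $y\coloneqq\ind-x$.

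Form a bipartite multigraph in which each fractional element is an edge joining its $x$-class to its $y$-class. No node has degree one, so if there is an edge, then there is a cycle. Let $z\in\R^E$ be alternately $1$ and $-1$ along this cycle, and $0$ elsewhere. Then $z$ sums to zero on every class, and hence on every $x$-tight or $y$-tight set. Thus $x\pm\eps z\in Q$ for small $\eps>0$, and $x$ is not a vertex.
\end{proof}

\section{Gaps between block weights}
\label{sec:gap}

The existential proof in~\cite{BLRT} passes through the following strengthening of Theorem~\ref{thm:two}. The same perturbation proves it.

\begin{theorem}[B\'erczi, Liu, Reis, Tarnawski]
In a block matroid with weights $w\in[0,1]^E$, consecutive values of $w(B)$, as $B$ ranges over the blocks, are at most $1$ apart.
\end{theorem}

\begin{proof}
Otherwise the blocks split into nonempty families $\cF^+$ and $\cF^-$ such that the function
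\[
  h(u)\coloneqq\min\{u(B)-u(D)\colon B\in\cF^+,\ D\in\cF^-\}
\]
has $h(w)>1$. Let $u$ maximize $h$ on $[0,1]^E$, and let $S\coloneqq\{e\colon u_e=1\}$. If a pair $(B,D)$ attains $h(u)$, then no block has $u$-weight in the open interval $(u(D),u(B))$, whose length exceeds $1$. By \eqref{eq:transfer}, the hypothesis of Theorem~\ref{thm:exchange} must therefore fail for both $B$ and $E\setminus D$. So $|B\cap S|\le|S|/2\le|D\cap S|$, and $u(B\setminus S)-u(D\setminus S)\ge h(u)>0$ for every such pair. Multiplying the weights outside $S$ by $1+\eps$, for small $\eps>0$, then increases $h$, a contradiction.
\end{proof}

\end{document}
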